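\documentclass[1p]{elsarticle}

\usepackage{amssymb,amsmath}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newproof{proof}{Proof}

\begin{document}

\begin{frontmatter}

\title{An elementary proof of the uniqueness of monostable semi-wavefronts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Solar--Trofimchuk uniqueness theorem for
semi-wavefronts of monostable reaction-diffusion equations with distributed
delay. It rests on a factorization of the linearized profile equation and on a
maximum principle. Complex eigenvalues and asymptotic expansions are not used,
and the critical speed needs no separate treatment. The original argument
tacitly uses forward uniqueness for the profile equation, which is automatic
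for locally Lipschitz reaction terms. We show by an example that the theorem is
false without this property.
\end{abstract}

\end{frontmatter}

\section{Introduction and main results}

Traveling waves of monostable equations with delay may oscillate, and this puts
their uniqueness beyond the reach of the usual comparison arguments. The two
standard examples are the delayed KPP-Fisher equation
\begin{equation}\label{KPP}
\partial_t u(t,x)=\partial_x^2u(t,x)+u(t,x)(1-u(t-h,x))
\end{equation}
and the Mackey-Glass type equation
\begin{equation}\label{MG}
\partial_t u(t,x)=\partial_x^2u(t,x)-u(t,x)+g(u(t-h,x)).
\end{equation}
The Diekmann-Kaper theory \cite{AGT,DK} covers (\ref{MG}) when
$|g'|\le g'(0)$. For (\ref{KPP}), uniqueness was first obtained for monotone
waves \cite{GT,HT} and for fast waves \cite{BS}. Solar and Trofimchuk \cite{ST}
then treated all admissible speeds and all delays, for the general equation
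\begin{equation}\label{eq}
\partial_t u(t,x)=\partial_x^2u(t,x)+f(u_t(\cdot,x)),\qquad
u_t(s,x)=u(t+s,x),\quad s\in[-h,0].
\end{equation}
Their method was later adapted to neutral and nonlocal models \cite{HKNT,HeT}.

The proof in \cite{ST} locates the complex zeros of the characteristic function
and excludes super-exponentially small solutions. It expands the profiles, and
then their difference, at $-\infty$ with the help of results from
\cite{AGT,GT,MP}. It ends with two different arguments, one for the critical
speed and one for the other speeds. In this note we show that all these steps
can be avoided. Our proof uses only calculus and linear ordinary differential
equations.

Let $C=C[-h,0]$ carry the maximum norm $|\cdot|_C$ and the pointwise order. The
hypotheses of \cite{ST} on $f:C\to\R$ are as follows.

\vspace{1mm}
\noindent{\bf (M)} On non-negative constants, $f$ vanishes exactly at $0$ and
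at some $\kappa>0$, and it is positive on $(0,\kappa)$.

\vspace{1mm}
\noindent{\bf (S)} $f$ is continuous, bounded on bounded sets and
differentiable at $0$. There are $\alpha,K>0$ such that, for all $\xi,\zeta$
near $0$,
$$
|f(\zeta)-f(\xi)-f'(0)(\zeta-\xi)|\le
K|\zeta-\xi|_C\,(|\xi|_C^\alpha+|\zeta|_C^\alpha).
$$

\noindent{\bf (J)} $f'(0)\xi=-q\xi(0)+\int_{-h}^0\xi(s)\,d\mu_+(s)$, where
$q\ge0$ and $\mu_+$ is a finite non-negative measure.

\vspace{1mm}
\noindent{\bf (ND)} The total mass $p$ of $\mu_+$ exceeds $q$.

\vspace{1mm}
\noindent{\bf (UB)} $f(\zeta)-f(\xi)\le f'(0)(\zeta-\xi)$ whenever
$0<\xi\le\zeta$.

\vspace{1mm}
\noindent{\bf (LB)} Given $\epsilon>0$, all sufficiently small $\xi>0$ satisfy
$$
q\xi(0)+f(\xi)\ge(1-\epsilon)\int_{-h}^0\xi(s)\,d\mu_+(s).
$$

A semi-wavefront is a solution $u=\phi(x+ct)$ of (\ref{eq}) whose profile
$\phi\in C^2(\R)$ is positive and bounded, with $\phi(-\infty)=0$. The profile
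satisfies
\begin{equation}\label{pf}
\phi''(t)-c\phi'(t)+f(\tilde\phi_t)=0,\qquad
\tilde\phi_t(s):=\phi(t+cs),\quad s\in[-h,0].
\end{equation}
For $c>0$ this is a retarded equation, and we give a name to the uniqueness
property of its initial value problem.

\vspace{1mm}
\noindent{\bf (U)} If $c>0$, two positive solutions of (\ref{pf}) that agree on
a half-line $(-\infty,T]$ agree on $\R$.

\vspace{1mm}
\noindent By Gronwall's inequality, {\bf (U)} holds for every locally Lipschitz
$f$, see \cite[Section 2.2]{HVL}.

\begin{thm}\label{main}
Assume {\bf (M)}, {\bf (S)}, {\bf (J)}, {\bf (ND)}, {\bf (UB)} and {\bf (LB)}.
Let $\phi,\psi$ be profiles of two semi-wavefronts of (\ref{eq}) with the same
speed $c\in\R$. Then $c>0$, and there are $t',T\in\R$ such that
$\phi(t+t')=\psi(t)$ for all $t\le T$. Consequently, under {\bf (U)},
$$
\phi(t+t')=\psi(t)\quad\mbox{for all } t\in\R.
$$
\end{thm}

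Theorem 1 of \cite{ST} asserts the last identity without listing {\bf (U)}.
This condition is nevertheless used in \cite[Section 2.4]{ST}: the lemma on
small solutions makes the difference of the profiles vanish only on a left
half-line, and the difference is then taken to vanish on $\R$. No proof can
avoid this step, as the next result shows. Its proof, given in the appendix, is
independent of the proof of Theorem \ref{main}.

\begin{prop}\label{ex}
For some $h>0$ there is a functional $f$ satisfying {\bf (M)}, {\bf (S)},
{\bf (J)}, {\bf (ND)}, {\bf (UB)} and {\bf (LB)} such that (\ref{eq}) has two
semi-wavefronts of speed $2$ which are not translates of each other.
\end{prop}

Thus Theorem \ref{main} is the theorem of \cite{ST} with its implicit
assumption made explicit. Both applications in \cite{ST} have locally Lipschitz
reaction terms, and we recover them in full.

\begin{corollary}
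For all $h\ge0$ and $c\in\R$, equation (\ref{KPP}) has at most one
semi-wavefront of speed $c$, up to translation. The same holds for (\ref{MG})
if $g$ is Lipschitz, $-x+g(x)$ satisfies the scalar versions of {\bf (M)} and
{\bf (S)}, $g'(0)>1$, and $g'(0)x-g(x)$ is non-decreasing.
\end{corollary}
\begin{proof}
For (\ref{KPP}) we have $q=0$, $\mu_+=\delta_0$ and
$f'(0)\xi-f(\xi)=\xi(0)\xi(-h)$. For (\ref{MG}) we have $q=1$,
$\mu_+=g'(0)\delta_{-h}$ and $f'(0)\xi-f(\xi)=g'(0)\xi(-h)-g(\xi(-h))$. In both
cases the six hypotheses follow at once, and $f$ is locally Lipschitz.
\hfill$\square$
\end{proof}

The idea of the proof is to write the linear part of (\ref{pf}) as
$(D-\lambda_1)(D-\lambda_2)P$, where $D=d/dt$, the numbers
$\lambda_1\le\lambda_2$ are the real eigenvalues, and $P$ is an explicit
positive operator. We translate the profiles so that $(D-\lambda_2)P$ takes the
same value on both of them at one point far to the left. A maximum principle
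shows that, up to this point, their difference is close to a multiple of
$e^{\lambda_2t}$. If the multiple is not zero, {\bf (UB)} forces the difference
to be unbounded.

Several ingredients have a history. The use of {\bf (UB)} to rule out a
difference of constant sign is the central idea of \cite{ST}. When $f'(0)$
contains no delay, $P$ is the identity and formulas (\ref{rep}) below are
known, see \cite{GT,HKNT}. Lowering the order of a delay equation by means of
an eigenvalue is a classical device, used recently in \cite{Sta} for a linear
second order equation with positive feedback. The inequalities propagated in
Section \ref{last} are akin to the exponential ordering of Smith and Thieme
\cite{SmT}, and the study of $\phi'/\phi$ in Lemma \ref{roots} is in the spirit
of Chen and Guo \cite{CG}.

\section{Proof of Theorem \ref{main}}

Put $Q(\xi)=f'(0)\xi-f(\xi)$ and
\begin{align*}
\cL y(t)&=y''(t)-cy'(t)-qy(t)+\int_{-h}^0y(t+cs)\,d\mu_+(s),\\
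\chi(z)&=z^2-cz-q+\int_{-h}^0e^{zcs}\,d\mu_+(s).
\end{align*}
Then $\cL e^{zt}=\chi(z)e^{zt}$, and (\ref{pf}) reads
$\cL\phi(t)=Q(\tilde\phi_t)$. Since $Q$ is continuous and $Q(0)=0$, condition
{\bf (UB)} gives
\begin{equation}\label{Q1}
0\le Q(\xi)\le Q(\zeta)\quad\mbox{if } 0<\xi\le\zeta.
\end{equation}
By {\bf (S)}, for each $\epsilon>0$ there is $\delta>0$ such
that\footnote{The H\"older estimate in {\bf (S)} is used only through
(\ref{Q2}). Theorem \ref{main} therefore remains true if this estimate is
replaced by $C^1$-smoothness of $f$ near $0$.}
\begin{equation}\label{Q2}
|Q(\zeta)-Q(\xi)|\le\epsilon|\zeta-\xi|_C
\quad\mbox{if } |\xi|_C,\,|\zeta|_C<\delta.
\end{equation}

\subsection{Existence of positive eigenvalues.}

\begin{lemma}\label{roots}
If a semi-wavefront of speed $c$ exists, then $c>0$ and $\chi$ has two positive
zeros $\lambda_1\le\lambda_2$, counted with multiplicity.
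\end{lemma}
\begin{proof}
By {\bf (LB)}, for each $\epsilon\in(0,1)$ there is $T$ such that the profile
satisfies
\begin{equation}\label{sup}
\phi''(t)-c\phi'(t)-q\phi(t)+(1-\epsilon)\int_{-h}^0\phi(t+cs)\,d\mu_+(s)\le0,
\qquad t\le T.
\end{equation}
Suppose that $c\le0$, and take $\epsilon$ with $(1-\epsilon)p>q$. As $\phi>0$
and $\phi(-\infty)=0$, for small $\eta>0$ the minimum of $\phi(t)-\eta t$ over
$(-\infty,T]$ is attained at a point $t<T-|c|h$. There $\phi''(t)\ge0$,
$\phi'(t)=\eta$, and $\phi(t+cs)\ge\phi(t)$ for $s\in[-h,0]$. This contradicts
(\ref{sup}), so $c>0$.

In terms of $w=\phi'/\phi$, inequality (\ref{sup}) becomes
\begin{equation}\label{ric}
w'\le q+cw-w^2-(1-\epsilon)\int_{-h}^0
\exp\Big(-\int_{t+cs}^tw(r)\,dr\Big)d\mu_+(s),\qquad t\le T.
\end{equation}
In particular, $w'\le-w^2/2$ wherever $w$ is large. Hence $w$ is bounded above
on $(-\infty,T]$, for otherwise it would blow up in finite backward time. So
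$\ell=\limsup_{t\to-\infty}w(t)$ is less than $+\infty$, and $\ell\ge0$ because
$\phi(-\infty)=0$.

Suppose that $\chi(\ell)>0$. Take $\epsilon,\eta>0$ small, and decrease $T$ so
that $w<\ell+\eta$ on $(-\infty,T]$. The exponential in (\ref{ric}) is then at
least $e^{(\ell+\eta)cs}$, and therefore $w'(t)\le-\eta$ at every $t\le T$ with
$w(t)>\ell-\eta$. Moving to the left from one such point, we get
$w(-\infty)=+\infty$, which is impossible. Thus $\chi(\ell)\le0$. The lemma
follows, since $\chi$ is strictly convex, $\chi(0)=p-q>0$ and
$\chi(+\infty)=+\infty$. \hfill$\square$
\end{proof}

\subsection{Factorization of $\cL$ and a maximum principle.}

For a smooth function $k$ on $[0,\infty)$, set
$$
I_ky(t)=\int_{-h}^0\int_{t+cs}^tk(r-t-cs)\,y(r)\,dr\,d\mu_+(s),\qquad
\bar k=\int_{-h}^0k(-cs)\,d\mu_+(s).
$$
Note that $I_ky(t)\ge0$ if $k\ge0$ on $[0,ch]$ and $y\ge0$ on $[t-ch,t]$.
Differentiation gives
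\begin{equation}\label{dI}
(I_ky)'(t)=\bar k\,y(t)-k(0)\int_{-h}^0y(t+cs)\,d\mu_+(s)-I_{k'}y(t).
\end{equation}
We use the kernel $H(r)=\int_0^re^{-\lambda_1(r-s)-\lambda_2s}\,ds$, which
satisfies
\begin{equation}\label{H}
0\le H(r)\le re^{-\lambda_1r},\qquad
H'+\lambda_1H=e^{-\lambda_2r},\qquad H'+\lambda_2H=e^{-\lambda_1r}.
\end{equation}
Define
$$
Py=y+I_Hy,\qquad Vy=(D-\lambda_2)Py.
$$
These operators commute with translations, and $Pe^{zt}=\pi(z)e^{zt}$ for real
$z$, with a smooth function $\pi\ge1$. By (\ref{dI}),
\begin{equation}\label{DP}
(D-z)Py=y'+(\bar H-z)y-I_{H'+zH}\,y,\qquad z\in\R.
\end{equation}

\begin{lemma}\label{fac}
$\cL=(D-\lambda_1)V=(D-\lambda_1)(D-\lambda_2)P$.
\end{lemma}
\begin{proof}
By (\ref{H}) and (\ref{DP}), $Vy=y'+(\bar H-\lambda_2)y-I_ky$ with
$k(r)=e^{-\lambda_1r}$. Since $k(0)=1$ and $k'+\lambda_1k=0$, formula
(\ref{dI}) shows that $\cL y-(D-\lambda_1)Vy=a_1y'+a_0y$ for some constants
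$a_0,a_1$. Taking $y=e^{zt}$, we get
$$
a_1z+a_0=\chi(z)-(z-\lambda_1)(z-\lambda_2)\pi(z).
$$
The right side has two zeros, counted with multiplicity. Hence $a_0=a_1=0$.
\hfill$\square$
\end{proof}

Fix $\gamma\in(0,\lambda_1)$ so close to $\lambda_1$ that
\begin{equation}\label{gam}
H'(r)+\gamma H(r)=e^{-\lambda_2r}-(\lambda_1-\gamma)H(r)\ge0,\qquad r\in[0,ch].
\end{equation}
Fix also $\beta\in(\gamma,\lambda_1)$, and write
$\|u\|=\sup_{t\le0}e^{-\beta t}|u(t)|$.

\begin{lemma}\label{mp}
There is $B>0$ such that $\|u\|\le B\|\cL u\|$ for every $u\in C^2(\R)$ with
$u(t)=o(e^{\beta t})$ at $-\infty$ and $Pu(0)=Vu(0)=0$.
\end{lemma}
\begin{proof}
The function $U=Pu$ solves $(D-\lambda_1)(D-\lambda_2)U=\cL u$ with
$U(0)=U'(0)=0$. Therefore $U(t)=\int_t^0H(s-t)\cL u(s)\,ds$ for $t\le0$, and
$$
\|(D-\gamma)Pu\|\le\|\cL u\|\int_0^\infty|H'(r)+\gamma H(r)|\,e^{\beta r}\,dr.
$$
The integral is finite by (\ref{H}). It remains to show that
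$(\beta-\gamma)\|u\|\le\|(D-\gamma)Pu\|$.

The supremum $m=\|u\|$ is attained at some $t_0\le0$, and after a change of
sign we may assume that $u(t_0)=me^{\beta t_0}$. The function $v=me^{\beta t}-u$
is non-negative on $(-\infty,0]$ and vanishes at $t_0$, so $v'(t_0)\le0$. By
(\ref{DP}) and (\ref{gam}), $(D-\gamma)Pv(t_0)\le0$. This means that
$$
(D-\gamma)Pu(t_0)\ge(\beta-\gamma)\pi(\beta)\,me^{\beta t_0}
\ge(\beta-\gamma)\,me^{\beta t_0},
$$
as required. \hfill$\square$
\end{proof}

\subsection{Behavior of the profiles at $-\infty$.}

\begin{lemma}\label{dec}
Every profile $\phi$ satisfies $V\phi<0$ on $\R$, $V\phi(-\infty)=0$, and
$\phi(t)=o(e^{\beta t})$ at $-\infty$.
\end{lemma}
\begin{proof}
The function $F(t)=Q(\tilde\phi_t)$ is continuous, non-negative and bounded,
and $F(-\infty)=0$. The equation $(D-\lambda_1)(D-\lambda_2)U=F$ has only one
bounded solution, and by Lemma \ref{fac} this solution is $P\phi$. Hence
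\begin{equation}\label{rep}
P\phi(t)=\int_0^\infty H(r)F(t+r)\,dr,\qquad
V\phi(t)=-\int_0^\infty e^{-\lambda_1r}F(t+r)\,dr.
\end{equation}
As $P\phi\ge\phi>0$, the function $F$ does not vanish identically on any
half-line $[t,\infty)$. Thus $V\phi<0$, while $V\phi(-\infty)=0$ by dominated
convergence.

Take $\nu\in(\beta,\lambda_1)$ and put
$M=\int_0^\infty H(r)e^{\nu r}\,dr<\infty$. By (\ref{Q2}) and the boundedness
of $F$, there is $M_1$ such that
$$
F(t)\le\frac1{2M}|\tilde\phi_t|_C+M_1e^{\nu t},\qquad t\in\R.
$$
For $\eta>0$, let $m=\sup_{t\in\R}\phi(t)/(\eta+e^{\nu t})<\infty$. Then
$F(t+r)\le(\frac m{2M}+M_1)(\eta+e^{\nu t})e^{\nu r}$ for $r\ge0$. Now
$\phi\le P\phi$ and (\ref{rep}) give $m\le m/2+MM_1$. Letting $\eta\to0$, we
obtain $\phi(t)\le2MM_1e^{\nu t}$. \hfill$\square$
\end{proof}

\subsection{Comparison of two profiles.}\label{last}

Set $\epsilon=e^{-\lambda_2ch}/(3B)$ and take the corresponding $\delta$ from
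(\ref{Q2}). The continuous functions $V\phi$ and $V\psi$ are negative and
vanish at $-\infty$. So each of them takes all negative values close to $0$ on
any given left half-line. After translating $\phi$ and $\psi$ separately, we
may therefore assume that
$$
V\phi(0)=V\psi(0),\qquad \phi,\psi<\delta\ \mbox{ on }(-\infty,0].
$$
The difference $y=\psi-\phi$ then satisfies
$$
Vy(0)=0,\qquad \cL y(t)=Q(\tilde\psi_t)-Q(\tilde\phi_t),\qquad
\|\cL y\|\le\epsilon\|y\|<\infty.
$$
Write $y=Ae^{\lambda_2t}+u$ with $A=Py(0)/\pi(\lambda_2)$. Then
$Pu(0)=Vu(0)=0$, $\cL u=\cL y$, and $u=o(e^{\beta t})$ at $-\infty$ by Lemma
\ref{dec}. Lemma \ref{mp} gives $\|u\|\le B\epsilon(|A|+\|u\|)$, whence
\begin{equation}\label{key}
\|u\|\le\tfrac12e^{-\lambda_2ch}|A|.
\end{equation}

Suppose that $A\ne0$. By the symmetry between $\phi$ and $\psi$ we may take
$A>0$, and then $y>0$ on $[-ch,0]$ by (\ref{key}). Let $\theta\in(0,+\infty]$
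be maximal such that $y>0$ on $[-ch,\theta)$. On $[0,\theta)$ we have
$(D-\lambda_1)Vy=\cL y\ge0$ by (\ref{Q1}). Since $Vy(0)=0$, it follows that
$$
Vy=(D-\lambda_2)Py\ge0\quad\mbox{on }[0,\theta).
$$
In view of (\ref{H}) and (\ref{DP}), this implies $y'\ge(\lambda_2-\bar H)y$ on
$[0,\theta)$. So $y$ cannot reach zero, and $\theta=+\infty$. But then
$Py(t)\ge A\pi(\lambda_2)e^{\lambda_2t}$ for all $t\ge0$, although $y$, and
hence $Py$, is bounded.

Thus $A=0$, and (\ref{key}) shows that $y=0$ on $(-\infty,0]$. Under
{\bf (U)}, $y=0$ on $\R$. Theorem \ref{main} is proved. \hfill$\square$

\section*{Appendix}

Here we prove Proposition \ref{ex}. We take $c=2$ and $f'(0)\xi=\xi(0)$, so
that $\cL=(D-1)^2$. We first choose the two profiles and then build $f$ from
them.

\vspace{1mm}
\noindent{\it The profiles.} Let $F_0(t)=\min\{t^+,1\}$, $b(t)=N(t(1-t))^+$ and
$$
\phi(t)=\int_t^\infty(s-t)e^{t-s}(F_0(s)+b(s))\,ds.
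$$
Then $\phi>0$, $\cL\phi=F_0+b$, and $\phi=1$ on $[1,\infty)$. For $t\in[0,1)$,
$$
-\phi'(t)=\int_t^1(1-s+t)e^{t-s}(1-s)(Ns-1)\,ds.
$$
We fix $N$ so large that this is positive on $[0,1)$. Indeed, positivity is
clear for $t\ge1/N$. For $t<1/N$, the negative part of the integrand
contributes at least $-1/N$, while the contribution of $[1/2,3/4]$ tends to
$+\infty$ with $N$, uniformly in $t$.

For $t\le0$ we have $\phi(t)=(a_0-a_1t)e^t$ with $a_0,a_1>0$. Hence $\phi$
increases strictly up to a point $t_*<0$ and decreases strictly on $[t_*,1]$.
Let $t_0<t_*$ be the point where $\phi(t_0)=1$, and define $h$ by $2h=1-t_0$.

Choose $y\in C^2(\R)$, supported in $[1/3,2/3]$, that takes both signs in every
right neighborhood of $1/3$. Make it so small in $C^2$ that $\psi=\phi+y$
satisfies $\psi'<0$ on $[0,1)$ and $b+\cL y\ge0$ on $\R$. Then $\phi$ and
$\psi$ have the same maximum value, attained only at $t_*$. As $\phi\ne\psi$,
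they are not translates of each other.

\vspace{1mm}
\noindent{\it The term $F_0$.} Define a continuous non-decreasing function $G$
by
$$
G(x)=0\ \ (x\le0),\qquad G(\phi(t))=(1+t-t_0)^+\ \ (t\le t_0),\qquad
G(x)=x^2\ \ (x\ge1).
$$
It vanishes near $0$. Also $G(x)<x$ on $(0,1)$, because
$\phi(t)\ge e^{t-t_0}$ for $t\le t_0$. Both $\min\tilde\phi_t$ and
$\min\tilde\psi_t$ equal $\phi(t-2h)$ for $t\le1$, and equal $1$ for $t\ge1$.
Therefore
$$
G(\min\tilde\phi_t)=G(\min\tilde\psi_t)=F_0(t),\qquad t\in\R.
$$

\noindent{\it The remaining term.} The set
$S=\{\tilde\phi_t,\tilde\psi_t:t\in\R\}\cup\{0\}$ is compact in $C$ and
contains the constant $1$. On $S$, put
$$
\rho(\tilde\phi_t)=b(t),\qquad \rho(\tilde\psi_t)=b(t)+\cL y(t),\qquad
\rho(0)=0.
$$
These values are non-negative, and they vanish for $t\notin[0,1]$.

Let $\xi$ be one of the two segments with time $t\in[0,1]$, and suppose that
$\xi\le\zeta\in S$. Since $t_*\in[t-2h,t]$, the segment $\xi$ attains the
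common maximum of $\phi$ and $\psi$. Then $\zeta$ attains it at the same place,
so $\zeta$ is a segment with the same time $t$. If $\xi$ and $\zeta$ come from
different profiles, then $y$ does not change sign on $[t-2h,t]$. In that case
$t\le1/3$, so $\xi=\zeta$ and $\cL y(t)=0$. This proves that $\rho$ is well
defined and non-decreasing on $S$. It is continuous, because the segments and
the assigned values depend continuously on $t$ in the compact interval
$[-\infty,+\infty]$.

We extend $\rho$ to $C$ by a one-sided version of McShane's formula
\cite{McS}. The function
$$
\omega(r)=\max\{\rho(v)-\rho(w):\ v,w\in S,\ |(v-w)^+|_C\le r\}
$$
is bounded and non-decreasing, and $\omega(0+)=\omega(0)=0$ by compactness. So
$\Omega(r)=\int_1^2\omega(\sigma r)\,d\sigma$ is a continuous non-decreasing
majorant of $\omega$ with $\Omega(0)=0$. Consequently,
$$
R(\xi)=\max_{v\in S}\big(\rho(v)-\Omega(|(v-\xi)^+|_C)\big)^+
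$$
is continuous, bounded and non-decreasing on $C$, and $R=\rho$ on $S$. In
particular, $R(\xi)=0$ for $\xi\le1$, since $\rho(1)=0$.

\vspace{1mm}
\noindent{\it The functional.} Set
$$
f(\xi)=\xi(0)-G(\min\xi)-R(\xi).
$$
It is continuous, bounded on bounded sets, and equal to $\xi(0)$ near $0$. So
{\bf (S)}, {\bf (J)}, {\bf (ND)} and {\bf (LB)} hold with $q=0$, $p=1$.
Condition {\bf (UB)} holds because $G$ and $R$ are non-decreasing. On constants
we have $f(x)=x-G(x)$ for $x\in[0,1]$ and $f(x)\le x-x^2$ for $x>1$, which
gives {\bf (M)} with $\kappa=1$. By construction, $\phi$ and $\psi$ both solve
(\ref{pf}) with $c=2$. \hfill$\square$

\end{document}
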